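\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\I}{\mathrm i}
\newcommand{\E}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Cp}{Cap}

\title{The Toda Shock Wave with Summable\\ and Finite Energy Initial Data}
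\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the long-time asymptotics of the Toda shock wave for summable perturbations of a step. One theta-function formula holds uniformly in the middle region, on its soliton rays, across its boundaries and in both modulation regions. If the first moment is finite, it holds up to any distance from the wave fronts that is large compared with $\log t$. For exponentially decaying data the error is exponentially small inside the middle region, soliton rays included. Summability is the sharp decay condition for the existence of an asymptotic phase. For square summable perturbations the solution in the middle region still approaches the isospectral torus away from the soliton rays.
\end{abstract}

\section{Introduction}

If the two halves of an infinite Toda chain are pushed against each other, a zone of oscillations opens between them and spreads linearly in time. This is the Toda shock wave. In Flaschka's variables it is the solution of
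\begin{equation}\label{tl}
\dot b(n,t)=2\big(a(n,t)^2-a(n-1,t)^2\big),\qquad \dot a(n,t)=a(n,t)\big(b(n+1,t)-b(n,t)\big),
\end{equation}
$(n,t)\in\Z\times\R_+$, with $a(n,0)>0$ and
\begin{equation}\label{ini}
a(n,0)\to a_\pm>0,\quad b(n,0)\to b_\pm\quad(n\to\pm\infty),\qquad b_-+2a_-<b_+-2a_+ .
\end{equation}
We put $\si_\pm=[b_\pm-2a_\pm,b_\pm+2a_\pm]$ and $\fS=\si_-\cup\si_+$. The open interval between $\si_-$ and $\si_+$ is called the gap. The perturbation of the step is measured by
\[
\eta(\pm n)=|a(\pm n,0)-a_\pm|+|b(\pm n,0)-b_\pm|,\qquad n\ge1 .
\]

Venakides, Deift and Oba \cite{VDO} studied a symmetric pure step. The general picture is due to Egorova, Michor and Teschl \cite{EMT}. There are four critical values $\xi_l<\xi_l'<\xi_r'<\xi_r$ of $\xi=n/t$. In the middle region $(\xi_l',\xi_r')$ the wave is close to a two band solution with spectrum $\fS$. In the modulation regions $(\xi_l,\xi_l')$ and $(\xi_r',\xi_r)$ one band edge moves with $\xi$. With each $\xi$ in the middle region one associates a point $\mu_0(\xi)$ of the gap (see Section~\ref{s3}). We speak of a soliton ray if this point is an eigenvalue of the Lax operator.

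The closest predecessor of this paper is \cite{EM}. There Egorova and Michor proved the finite gap asymptotics, with an exponentially small error, in closed sectors inside the middle region that contain no soliton ray. An error $O(t^{-1})$ in closed sectors inside a modulation region was obtained in \cite{EMPT}. Both papers use the Riemann--Hilbert problem and assume that $\eta$ decays exponentially. We use an extremal problem instead. It allows us to include:
\begin{itemize}\itemsep=0pt
\item summable perturbations, with possibly infinitely many eigenvalues,
\item the soliton rays,
\item the transitions between the middle region and the modulation regions,
\item the approach to the wave fronts $\xi_l$, $\xi_r$, where one band shrinks to a point.
\end{itemize}

For each $\xi\in(\xi_l,\xi_r)$, formulas \eqref{V}--\eqref{abhat} below define functions $\hat a(m,s;\xi)$ and $\hat b(m,s;\xi)$ explicitly in terms of the initial scattering data. They describe a two band solution which carries at most one soliton. Set
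\[
\mathrm{Err}(n,t)=\big|a(n,t)-\hat a\big(n,t;\tfrac nt\big)\big|+\big|b(n,t)-\hat b\big(n,t;\tfrac nt\big)\big| .
\]

\begin{Theorem}\label{main}
The solution of \eqref{tl}, \eqref{ini} has the following behavior as $t\to\infty$.
\begin{enumerate}\itemsep=0pt
\item[$(a)$] If $\sum\eta(n)<\infty$, then $\mathrm{Err}(n,t)\to0$ uniformly for $n/t$ in compact subsets of $(\xi_l,\xi_r)$.
\item[$(b)$] If $\sum|n|\eta(n)<\infty$ and $L(t)/\log t\to\infty$, then $\mathrm{Err}(n,t)\to0$ uniformly for
$\xi_lt+L(t)\le n\le\xi_rt-L(t)$.
\item[$(c)$] If $\eta$ decays exponentially, then on every compact subset of $(\xi_l',\xi_r')$ we have $\mathrm{Err}(n,t)=O(\E^{-ct})$ uniformly in $n/t$, with some $c>0$.
\end{enumerate}
\end{Theorem}

Summability in $(a)$ cannot be replaced by any non-summable majorant.

\begin{Theorem}\label{sharp}
Let $\beta_n\ge0$ and $\sum_{n\ge1}\beta_n=\infty$. There are initial data \eqref{ini} with $\eta(n)\le\beta_n$ and $\eta(-n)=0$ for $n\geq1$, and without eigenvalues in the gap, such that
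$\sup_{n/t\in\mathcal I}|a(n,t)-\tilde a(n,t)|\not\to0$
for every two band solution $\{\tilde a,\tilde b\}$ with spectrum $\fS$ and every nonempty open interval $\mathcal I\subset(\xi_l',\xi_r')$.
\end{Theorem}

For data of finite energy, only the convergence of the phase is lost.

\begin{Theorem}\label{energy}
Let $\sum\eta(n)^2<\infty$. More generally, assume only \eqref{ini} and that the absolutely continuous spectrum of the initial Lax operator has essential support $\fS$. Let $t_k\to\infty$ and $n_k/t_k\to\xi\in(\xi_l',\xi_r')$, and let $H_\infty$ be a Jacobi operator whose coefficients are pointwise limits of $a(n_k+\cdot,t_k)$, $b(n_k+\cdot,t_k)$. Then $H_\infty$ is reflectionless on $\fS$ and has no spectrum outside $\fS\cup\{\mu_0(\xi)\}$. If $\xi$ is not a soliton ray, then $H_\infty$ belongs to the isospectral torus of $\fS$.
\end{Theorem}

\begin{Remark}
$(i)$ Away from the soliton rays one of the two terms of $T$ in \eqref{T} is exponentially negligible. Thus part $(c)$ contains the finite gap asymptotics of \cite{EM}. The proof needs no parametrices and does not distinguish resonant from nonresonant edges.

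$(ii)$ We obtain no rate in $(a)$ and $(b)$, and Theorem~\ref{energy} is restricted to the middle region. We do not treat the zones of width $O(\log t)$ behind the fronts, where asymptotic solitons appear \cite{BEK}, or the regions ahead of the fronts. For the modified KdV equation the passage from asymptotic solitons to the modulated wave was studied in \cite{BM}. Solitons on finite gap backgrounds occur in other long-time problems in \cite{KT,GG}.

$(iii)$ Comparing an extremal problem with a model problem in a Hardy space is the method of Szeg\H o and Widom \cite{Wi}. Trial functions which vanish at the edges, in the presence of infinitely many mass points, go back to \cite{PY}. For polynomials with varying Szeg\H o weights see \cite{To,ADY,DY}, and for $\bar\partial$ methods see \cite{MM}. The triangular factorization in Lemma~\ref{var} is that of Symes \cite{Sy}. The main point here is that the extremal problem of the shock wave is dual to that of its mirror image, so a one-sided estimate suffices.

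$(iv)$ Theorem~\ref{energy} is a time-dependent analogue of Remling's theorem on right limits \cite{R1}. Whether limit points of Toda flows are reflectionless was raised in \cite{R2}; see \cite{Ko} for a result on KdV. The semicontinuity argument in its proof is in the spirit of \cite{KS,R2}.
\end{Remark}

\section{Notations and statement of the initial extremal problem}\label{s2}

Standard facts on Jacobi operators and on the Toda flow are taken from \cite{Te}. The solution of \eqref{tl} is bounded and has the limits \eqref{ini} for every $t$. On bounded time intervals it depends continuously on the data in $\ell^\infty$. We use the following notations.
\begin{itemize}
\item The \emph{Lax operator} is $H(t)y(n)=a(n-1,t)y(n-1)+b(n,t)y(n)+a(n,t)y(n+1)$, and $H=H(0)$. Its eigenvalues outside $\fS$ are $\la_1,\la_2,\dots$. We write $\la=b_\pm+a_\pm(z_\pm+z_\pm^{-1})$ with $|z_\pm|\le1$, and $r_\pm=a_\pm|z_\pm-z_\pm^{-1}|$.

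\item The \emph{Weyl solutions} $\psi_\pm(\la,\cdot)$ of $H\psi=\la\psi$ are square summable at $\pm\infty$. We take them holomorphic and nontrivial for $\la\in\C\setminus\si_\pm$, real for real $\la$, and of exact order $\la^{\mp n}$ at infinity. To achieve this, normalize at $n=0$ and remove the poles by a Weierstrass product. If $\sum\eta(n)<\infty$, we take the Jost solutions, $\psi_\pm z_\pm^{\mp n}\to1$ as $n\to\pm\infty$. They are continuous up to the interior of $\si_\pm$.

\item The \emph{Wronskian} $W=a(n,0)\big(\psi_-(n+1)\psi_+(n)-\psi_-(n)\psi_+(n+1)\big)$ has simple zeros at the $\la_j$. With $\gamma_j^\pm=\|\psi_\pm(\la_j)\|^{-2}$ we have $\gamma_j^+\gamma_j^-W'(\la_j)^2=1$.

\item Fix a point $\la_c$ of the gap which is not an eigenvalue. Let $\Sigma_-$, $\Sigma_+$ be the parts of the spectrum to the left and to the right of it, and let $I_\pm$ be their convex hulls. For suitable integers $d_\pm$ with $d_-+d_+=1$, the function $W(\la)(\la-b_-)^{-d_-}(\la-b_+)^{-d_+}$ has a holomorphic logarithm in $\overline\C\setminus(I_-\cup I_+)$. Splitting it by Cauchy's formula gives a \emph{factorization}
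\[
W=W_-W_+ .
\]
Here $W_\pm$ is real and holomorphic off $\si_\pm$, has no zeros outside $\Sigma_\pm$, and is of exact order $\la^{d_\pm}$ at infinity.

\item Put $d=-d_-$, $P=\psi_-/W_-$ and $Q=\psi_+/W_+$. Then $P$ is holomorphic off $\Sigma_-$ and $Q$ is holomorphic off $\Sigma_+$. The kernel of $(\la-H)^{-1}$ is $P(\la,n)Q(\la,m)$ for $n\le m$.

\item Define $h(n,0)>0$ by $P(\la,n)^2\sim\la^{2(n+d)}/h(n,0)$ as $\la\to\infty$, and set $h(n,t)=h(n,0)\exp\big(2\int_0^tb(n,s)\,\dd s\big)$. The recurrence relation and \eqref{tl} give
\begin{equation}\label{ab}
a(n,t)^2=\frac{h(n+1,t)}{h(n,t)},\qquad b(n,t)=\frac12\,\partial_t\log h(n,t).
\end{equation}

\item The \emph{reflected solution} $\check a(n,t)=a(-n-1,t)$, $\check b(n,t)=-b(-n,t)$ is again a shock wave, with $\check\si_\pm=-\si_\mp$. Up to signs we may take $\check\psi_\pm(\la,n)=\psi_\mp(-\la,-n)$ and $\check W_\pm(\la)=W_\mp(-\la)$. Since $P(\la,n)Q(\la,n)\sim1/\la$, this gives $\check d=-d-1$ and
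\begin{equation}\label{dual}
\check h(-n,t)=1/h(n,t).
\end{equation}
\end{itemize}

\begin{Lemma}\label{spec}
There are finite positive measures $\rho_\pm$ on $\Sigma_\pm$ such that $\delta_n\mapsto(P(\cdot,n),Q(\cdot,n))$ extends to a unitary map $\ell^2(\Z)\to L^2(\rho_+)\oplus L^2(\rho_-)$ which turns $H$ into multiplication by $x$. For $F$ holomorphic near $\Sigma_+$,
\begin{equation}\label{res}
\frac1{2\pi\I}\oint_{\Sigma_+}F(\la)Q(\la,m)\,\dd\la=\int F(x)P(x,m)\,\dd\rho_+(x).
\end{equation}
\end{Lemma}

\begin{proof}
Let $e_{nm}$ be the spectral measure of the pair $\delta_n,\delta_m$. The Wronskian of $P$ and $Q$ equals $1$, so $P(n)Q(m)-P(m)Q(n)$ is a polynomial in $\la$. Hence $\frac1{2\pi\I}\oint_{\Sigma_+}FP(n)Q(m)\,\dd\la=\int_{\Sigma_+}F\,\dd e_{nm}$ for all $n,m$.

The function $N=P(0)^2+P(1)^2$ has no zeros near $\Sigma_+$. There $Q(m)$ differs from $P(m)\big(P(0)Q(0)+P(1)Q(1)\big)/N$ by a holomorphic function. This proves \eqref{res} with $\dd\rho_+=(\dd e_{00}+\dd e_{11})/N$. Replacing $F$ by $FP(n)$ gives $\dd e_{nm}=P(n)P(m)\,\dd\rho_+$ on $\Sigma_+$. The same argument applies on $\Sigma_-$, so the map is isometric. It is onto because its range is invariant under multiplication by $x$ and neither $P$ nor $Q$ vanishes at two adjacent sites.
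\end{proof}

\begin{Lemma}\label{var}
$(i)$ We have $H(t)=\cU(t)H\cU(t)^*$ with $\cU(t)$ unitary. The operator $\cU(t)\E^{tH}$ preserves every subspace $\ell^2(-\infty,n]$, and its diagonal entries are $(h(n,t)/h(n,0))^{1/2}$.

$(ii)$ Let $F(\la)$ be the sum of a polynomial and $\int\frac{f_-(x)\,\dd\rho_-(x)}{\la-x}$, where $f_-\in L^2(\rho_-)$. Suppose that $\lc(F)=\lim_{\la\to\infty}\la^{-n-d}F(\la)$ is finite. Then
\begin{equation}\label{ineq}
h(n,t)\,|\lc(F)|^2\le\int|F|^2\E^{2tx}\,\dd\rho_++\int|f_-|^2\E^{2tx}\,\dd\rho_- .
\end{equation}
\end{Lemma}

\begin{proof}
Let $H^\uparrow$ be the strictly upper triangular part of $H(t)$. The Lax equation gives $H(t)=\cU H\cU^*$ with $\dot\cU=(H^\uparrow-H^{\uparrow*})\cU$ and $\cU(0)=1$. Thus $X=\cU\E^{tH}$ solves $\dot X=(b(\cdot,t)+2H^\uparrow)X$, which proves $(i)$.

Let $f\in\ell^2(\Z)$ have the transform $(F,f_-)$. By \eqref{res}, $f(m)=\frac1{2\pi\I}\oint F(\la)Q(\la,m)\,\dd\la$ over a large circle. Hence $f(m)=0$ for $m>n$ and $|f(n)|^2=h(n,0)|\lc(F)|^2$. Now \eqref{ineq} is the inequality $|(\cU\E^{tH}f)(n)|^2\le\|\E^{tH}f\|^2$.
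\end{proof}

Note that $\rho_\pm(\{\la_j\})=\gamma_j^\mp W_\mp(\la_j)^2$ for $\la_j\in\Sigma_\pm$. In both cases $\la_j$ therefore contributes $\gamma_j^-\E^{2t\la_j}|(FW_-)(\la_j)|^2$ to the right hand side of \eqref{ineq}.

Until the end of Section~\ref{s4} we assume $\sum\eta(n)<\infty$. Introduce the weight
\[
w=r_+/|W_+|^2\quad\text{on }\si_+,\qquad w=|W_-|^2/r_-\quad\text{on }\si_-,
\]
so that $\check w(-x)=1/w(x)$.

\begin{Lemma}\label{scat}
In the interior of the bands, $w$ is continuous and positive, $\dd\rho_+=\frac{w\,\dd x}{2\pi}$ and $\dd\rho_-=\frac{\dd x}{2\pi w}$. Moreover,
\begin{equation}\label{szego}
\sum_j\dist(\la_j,\fS)^{1/2}<\infty,\qquad\int_{\si_\pm}\frac{|\log w|}{r_\pm}\,\dd x<\infty,\qquad \log w=o(1/r_\pm)\ \text{ at the edges of }\si_\pm .
\end{equation}
\end{Lemma}

\begin{proof}
We use two results on a half-line Jacobi matrix which is a trace class perturbation of a constant one. Its eigenvalues satisfy the first condition in \eqref{szego} \cite{HS}, and its spectral density satisfies the second \cite{KS}. Since $H$ is a rank two perturbation of a direct sum of two such matrices, the first condition holds for $H$.

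By reflection it remains to consider $\si_+$. Let $N=|\psi_+(x,0)|+|\psi_+(x,1)|$. On $\si_+$ the function $W_-$ and the vector $(\psi_-(0),\psi_-(1))$ are real, bounded, and bounded away from zero. The Wronskian of $\psi_+$ and $\overline{\psi_+}$ has modulus $r_+$. Expanding $\psi_-$ in these two solutions gives
\[
c\,r_+/N\le|W_+|\le CN .
\]
In particular $Q$ is continuous up to the interior of $\si_+$. By \eqref{res}, $\rho_+$ is absolutely continuous there and $Q(x-\I0)-Q(x+\I0)=2\pi\I P\rho_+'$. Taking the Wronskian with $Q$ yields $2\pi\rho_+'=w$.

The restriction of $H$ to $(k,\infty)$ has spectral density $\mathrm{const}\cdot r_+/|\psi_+(x,k)|^2$. Hence $(\log^+N)/r_+$ is integrable, and the second condition follows. Finally, diagonalize the background transfer matrix and apply Gronwall's inequality on $[M,\infty)$. This gives $\log^+N\le CM+Cr_+^{-1}\sum_{k\ge M}\eta(k)$ for every $M\ge1$, which implies the third condition.
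\end{proof}

We also need two known facts \cite[Section~2]{EMPT}, \cite[Section~2]{EMT}. If the first moment of $\eta$ is finite, there are finitely many eigenvalues and no edge $E$ of $\fS$ is an eigenvalue. Moreover, either $W(E)\neq0$ or $W\sim C\sqrt{\la-E}$ with $C\neq0$. Hence
\begin{equation}\label{edge}
w(x)\sim C|x-E|^{\pm1/2},\qquad x\to E .
\end{equation}
If $\eta$ decays exponentially, then $W$ extends holomorphically in $z_\pm$ across $|z_\pm|=1$.

\section{$g$-function and solution of the model problem}\label{s3}

We recall the $g$-function from \cite{EMT}, \cite[Section~1.2]{EMPT} and \cite[Section~3]{EM}, with the opposite sign. For $\xi\in(\xi_l,\xi_r)$ there are bands $S_-=[E_0,E_1]\subset\si_-$ and $S_+=[E_2,E_3]\subset\si_+$, with $E_0=\inf\si_-$ and $E_3=\sup\si_+$, and points $E_1\le\mu_1<\mu_2\le E_2$, such that
\[
g(\la)=\int_{E_3}^\la\frac{(x-\mu_1)(x-\mu_2)}{\mathcal R^{1/2}(x)}\,\dd x,\qquad \mathcal R(\la)=\prod_{i=0}^3(\la-E_i),\qquad \mathcal R^{1/2}(\la)\sim\la^2,
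\]
satisfies
\begin{equation}\label{gnorm}
g'(\la)=1+\xi\la^{-1}+O(\la^{-2}),\qquad\int_{E_1}^{E_2}g'(x)\,\dd x=0 .
\end{equation}
These data depend continuously on $\xi$. Put $S=S_-\cup S_+$. For $\xi\in[\xi_l',\xi_r']$ we have $S=\fS$. For $\xi\ge\xi_r'$ we have $S_+=\si_+$ and $\mu_1=E_1$, and $S_-$ shrinks to a point as $\xi\to\xi_r$. For $\xi\le\xi_l'$ we have $S_-=\si_-$ and $\mu_2=E_2$, and $S_+$ shrinks to a point as $\xi\to\xi_l$. For $\xi\in(\xi_l',\xi_r')$ both $\mu_1$ and $\mu_2$ lie in the gap.

The function $\varphi=\re g$ vanishes on $S$. The sign of $g'$ shows that for a unique $\mu_0=\mu_0(\xi)\in[E_1,E_2]$
\begin{equation}\label{sign}
\varphi<0\ \text{ on }(-\infty,E_0)\cup(E_1,\mu_0),\qquad\varphi>0\ \text{ on }(\mu_0,E_2)\cup(E_3,\infty).
\end{equation}
Here $\mu_0=E_1$ for $\xi\geq\xi_r'$ and $\mu_0=E_2$ for $\xi\le\xi_l'$. The inequalities \eqref{sign} persist in the limits $\xi\to\xi_l,\xi_r$.

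Let $\mathcal D=\overline\C\setminus S$. Denote by $G(\la,\la')$ its Green function and put $G(\la)=G(\la,\infty)$. Let $\cH[f]$ be the harmonic extension to $\mathcal D$ of a function $f$ on $S$, and let $\omega=\cH[1_{S_+}]$. By \eqref{gnorm},
\begin{equation}\label{phiG}
\varphi=\xi G+\re\la-\cH[x].
\end{equation}
Let $u(\la)=-c_0\int_{E_0}^\la\mathcal R^{-1/2}\dd x$ be the Abel map, with $c_0>0$ chosen so that $\re u=\omega/2$. Put $\tau=2\I\int_{S_+}|u'|\,\dd x$. Then $u$ maps $\mathcal D$ conformally onto the strip $0<\re u<\frac12$ modulo $\tau$. Let $\theta(v)=\sum_k\E^{\pi\I k^2\tau+2\pi\I kv}$, and let $\theta_1$ be the odd theta function with the same $\tau$.

If $\xi\in(\xi_l',\xi_r')$ and the gap contains eigenvalues, let $\la_*$ be one of them which is nearest to $\mu_0$, and let $\gamma_*^-$ be its norming constant. We then say that \emph{a soliton is present}. Otherwise put $\la_*=\mu_0$. In both cases set
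\[
\eps_j=1_{\{\la_j>\la_*\}}-1_{\{\la_j<\la_c\}} .
\]
For $m\in\Z$ and $s\in\R$ define
\begin{gather}
V(\la)=(m+d+1)G(\la)-\tfrac12\cH[\log w+2sx](\la)-\sum_j\eps_jG(\la,\la_j),\label{V}\\
Y=(m+d+1)\omega(\infty)+\frac1\pi\Big(\int_{S_+}-\int_{S_-}\Big)(\log w+2sx)|u'|\,\dd x-\sum_j\eps_j\omega(\la_j)\pmod 1,\label{Y}\\
T(m,s)=\theta(Y)+\Gamma\,\theta(Y-\omega(\la_*)),\qquad
\Gamma=\gamma_*^-\E^{2s\la_*}\lim_{\la\to\la_*}\frac{|W_-(\la)|^2\E^{2V(\la)-G(\la,\la_*)}}{|\la-\la_*|},\label{T}
\end{gather}
where $\Gamma=0$ if no soliton is present. If $\eps_j\ne0$, then $\dist(\la_j,S)\le C\dist(\la_j,\fS)$. So the series converge by \eqref{szego}, the second one in $\R/\Z$. By Green's formula, $2\pi Y$ is the flux of $V$ out of $S_+$. Finally, put
\begin{gather}
\hat h(m,s)=(\Cp S)^{2m+2d+1}\exp\Big(\cH[\log w+2sx](\infty)+2\sum_j\eps_jG(\la_j)\Big)\frac{T(m,s)}{T(m-1,s)},\label{hhat}\\
\hat a(m,s;\xi)=\Cp S\,\frac{\sqrt{T(m+1,s)T(m-1,s)}}{T(m,s)},\quad
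\hat b(m,s;\xi)=\cH[x](\infty)+\frac12\partial_s\log\frac{T(m,s)}{T(m-1,s)} .\label{abhat}
\end{gather}
Thus $\hat a,\hat b$ arise from $\hat h$ as in \eqref{ab}, with $\xi$ frozen.

Let $\Phi$ be the multivalued meromorphic function in $\mathcal D$ with $|\Phi|=\E^V|u'|^{1/2}$. A counterclockwise loop around $S_+$ multiplies $\Phi$ by $-\E^{2\pi\I Y}$ and changes $u$ into $u-\tau$. We call $F=\Phi K(u)$ a \emph{competitor} if $K$ belongs to the Hardy class $H^2$ on a period of the strip and $K(u+\tau)=-\E^{2\pi\I Y}K(u)$. Competitors are single valued, and $\lc(F)=\lim\la^{-m-d}F(\la)$ is finite.

\medskip
\noindent\textbf{Model problem.} \emph{Among the competitors with $\lc(F)=1$ minimize
\begin{equation}\label{norm}
\|F\|^2=\frac1{2\pi}\int_S\big(|F(x+\I0)|^2+|F(x-\I0)|^2\big)w\,\E^{2sx}\,\dd x+\gamma_*^-\E^{2s\la_*}|(FW_-)(\la_*)|^2 ,
\end{equation}
where the last term is omitted if no soliton is present.}

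\begin{Lemma}\label{model}
$(i)$ The minimum equals $\hat h(m,s)$. The minimizer is real on $\R\setminus S$. Its function $K$ is a linear combination of $\cK_Y(\cdot,u(\infty))$ and, if a soliton is present, $\cK_Y(\cdot,u(\la_*))$, where
\[
\cK_Y(u,v)=\frac{\theta_1'(0)\,\theta(u+\bar v-Y)}{\theta(Y)\,\theta_1(u+\bar v)} .
\]

$(ii)$ For the reflected data, the value of \eqref{hhat} at $(-m,s;-\xi)$ is $1/\hat h(m,s)$.

$(iii)$ The derivative $\partial_s^2\log\hat h(m,s)$ is bounded uniformly in $m,s,\xi$.
\end{Lemma}

\begin{proof}
$(i)$ Write $p=u(\infty)$, $v=u(\la_*)$ and $\omega_*=\omega(\la_*)$. The first term in \eqref{norm} is $\frac1{2\pi}\int|K|^2|\dd u|$, taken over one period of both boundary lines. On these lines $\bar u=-u$ and $\bar u=1-u$, respectively, and $\cK_Y$ changes sign under $u\mapsto u+1$. The residue theorem therefore shows that $\cK_Y$ is the reproducing kernel for this term.

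The second term is $\Gamma_1|K(v)|^2$ with $\Gamma_1=\Gamma\theta_1(\omega_*)/\theta_1'(0)$. Indeed, $\E^{-G(\la,\la_*)}$ is the modulus of the Blaschke factor $\theta_1(u-v)/\theta_1(u+\bar v)$. Division by this factor maps the functions vanishing at $v$ isometrically onto the space with $Y-\omega_*$ in place of $Y$. Hence
\[
\cK_Y(p,p)-|\cK_Y(p,v)|^2/\cK_Y(v,v)=\E^{-2G(\la_*)}\cK_{Y-\omega_*}(p,p).
\]
Since $\Gamma(m-1)=\E^{-2G(\la_*)}\Gamma(m)$, the formula for a rank one change of the norm gives
\[
\max\frac{|K(p)|^2}{\|F\|^2}=\cK_Y(p,p)-\frac{\Gamma_1|\cK_Y(p,v)|^2}{1+\Gamma_1\cK_Y(v,v)}=\frac{\theta_1'(0)}{\theta_1(\omega(\infty))}\,\frac{T(m-1,s)}{T(m,s)} .
\]
The maximum is attained at a combination of the two kernels. Now \eqref{hhat} follows from
\[
|\lc(F)|^2=c_0|K(p)|^2\lim_{\la\to\infty}|\la|^{-2(m+d+1)}\E^{2V},\qquad \Cp S=c_0\theta_1'(0)/\theta_1(\omega(\infty)).
\]
The minimizer is real because it is unique.

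$(ii)$ Suppose a soliton is present. Reflection replaces $\omega$ by $1-\omega$ and $\eps_j$ by $-\eps_j-1_{\{\la_j=\la_*\}}$. Thus $\check V(-\la)=G(\la)+G(\la,\la_*)-V(\la)$ and $\check Y(-m)=Y(m-1)-\omega_*$. The identity $\gamma_*^+\gamma_*^-W'(\la_*)^2=1$ gives $\check\Gamma(-m)=1/\Gamma(m-1)$. Therefore $\check T(-m)=T(m-1)/\Gamma(m-1)$, and substitution into \eqref{hhat} proves the claim. Without a soliton, $\check\eps_j=-\eps_j$ and $\check T(-m)=T(m-1)$.

$(iii)$ The class of competitors does not depend on $s$. For a fixed competitor, $\partial_s^2\log\|F\|^2$ is four times the variance of a probability measure on $[E_0,E_3]$. Hence $\log\hat h-Cs^2$ is a minimum of concave functions, and so it is concave. The opposite bound follows from $(ii)$.
\end{proof}

\section{Reduction of the initial problem to the model problem}\label{s4}

In this section we turn the model minimizer into a trial function for \eqref{ineq}.

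\begin{Theorem}\label{upper}
Under the assumptions of any part of Theorem~\ref{main}, let $(n,t)$ vary in the corresponding region, and let $\xi=n/t$, $|m-n|\le1$, $|s-t|\le1$. Then
\[
h(m,s)\le(1+o(1))\,\hat h(m,s)
\]
uniformly as $t\to\infty$. In case $(c)$ the term $o(1)$ is $O(\E^{-ct})$.
\end{Theorem}

We first treat $(a)$ and $(b)$. It suffices to consider a sequence of points $(n,t,m,s)$, and we may pass to subsequences. So we assume that $\xi$, $E_i$ and $\mu_i$ converge. The index of the sequence is suppressed, and $C,c$ denote positive constants which do not depend on it.

Let $\ell_\pm$ be the lengths of $S_\pm$ and $\ell=\min\ell_\pm$. We call the sequence \emph{regular} if $\ell\ge c$ and \emph{degenerate} if $\ell\to0$. The second possibility occurs only in $(b)$. In both cases $t\ell\to\infty$. Indeed, suppose that $\ell_-\to0$. By \eqref{gnorm}, $\xi=\frac12\sum E_i-E_1-\mu_2$, and $\mu_2$ is the mean of $x$ over $(E_1,E_2)$ with the weight $r_+^{-1}\sqrt{(x-E_1)/(x-E_0)}$. Hence $\xi_r-\xi=O(\ell\log\frac1\ell)$, and bounded $t\ell$ would give $\xi_rt-n=O(\log t)$. The case $\ell_+\to0$ is symmetric.

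Introduce the rescaled variable $\zeta$ and the Joukovski variable $z$ of $S_+$ by
\[
\la=\tfrac12(E_2+E_3)+\tfrac12\ell_+\zeta,\qquad\zeta=\tfrac12(z+z^{-1}),\quad|z|\le1 .
\]
Then
\begin{equation}\label{loc}
t\,\dd g=\kappa\,\frac{(\zeta-\zeta_2)\,\mathfrak g(\zeta)}{\sqrt{\zeta^2-1}}\,\dd\zeta,\qquad\kappa=\tfrac12t\ell_+\to\infty,\qquad-C\le\zeta_2\le-1 .
\end{equation}
Here $\mathfrak g=(\la-\mu_1)/\sqrt{(\la-E_0)(\la-E_1)}$ is holomorphic and bounded in a fixed neighborhood of $[-1,1]$. Also $\mathfrak g\ge c$ on $[-1,1]$, because \eqref{gnorm} keeps $\mu_1$ away from $E_2$. The mirror statement holds at $S_-$.

\medskip
\emph{Step 1. Truncation of the discrete spectrum.}
If a soliton is present, we may assume that $\la_*$ is either constant or tends to an edge of the gap. In the second case $\mu_0$ tends to the same edge, $G(\la_*)\to0$, and $\omega(\la_*)\to0$ modulo $1$. We then drop the soliton and put $\la_*=\mu_0$. This changes $\hat h$ by a factor $1+o(1)$. By \eqref{sign} we now have
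\begin{equation}\label{light}
\lim\varphi(\la_j)<0\quad\text{for every fixed }\la_j\text{ which lies to the left of }\la_* .
\end{equation}

Fix a small $\delta>0$ and choose $J$ with $\sum_{j>J}\dist(\la_j,\fS)^{1/2}<\delta$. If the discrete spectrum is finite, we let $\la_1,\dots,\la_J$ be all of it. If a soliton is present, we require $\la_*$ to be among these points. Let $\cT$ be the set of all $\la_j$ with $j>J$ and $\eps_j=1$.

Now replace $\eps_j$ by $0$ for $j>J$. By \eqref{V}--\eqref{hhat} this changes $\hat h$ by a factor $1+O(\delta)$, and Lemma~\ref{model}$(i)$ remains valid. Let $\hat F$ be the minimizer of the truncated problem, scaled so that $\|\hat F\|=1$ and $\lc(\hat F)=\hat h^{-1/2}$. From now on constants may depend on $\delta$, except for those in $O(\delta)$.

\medskip
\emph{Step 2. The Szeg\H o function.}
Let $D(z)$ be the outer function in the unit disk with $|D|^2=w|\dd\la/\dd z|$ on the circle and $D(0)>0$. Put $\tilde D=D/D(0)$. We claim that $\tilde D$ converges in $H^2$ to an outer function $\tilde D_\infty$. It suffices to show that $|\tilde D|^2$ and $\log|\tilde D|$ converge in $L^1$ on the circle.

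For a shrinking band this follows from \eqref{edge}. Otherwise $|D|^2$ converges in $L^1$, because affine changes of variable act continuously on $L^1$. The function $\log|D|$ converges pointwise, and we must check uniform integrability when $E_2$ approaches $E=\inf\si_+$. Let $y_0=E_2-E$. By \eqref{szego},
\[
\int_{y_0}^{y_1}\frac{|\log w(E+y)|}{\sqrt{y-y_0}}\,\dd y\le2\sqrt{y_0}\sup_{y_0\le y\le2y_0}|\log w(E+y)|+\sqrt2\int_0^{y_1}\frac{|\log w(E+y)|}{\sqrt y}\,\dd y
\]
tends to zero with $y_1$, uniformly in $0<y_0<y_1$. This proves the claim. The same holds for the outer function built from $1/w$ on $S_-$.

By Beurling's theorem there is a real polynomial $q$, divisible by $(1-z^2)^{15}$, such that $\|q\tilde D_\infty-1\|_{H^2}<\delta$. Let $B$ be the Blaschke product with zeros $z(\la_j)$, $\la_j\in\cT$, and $B(0)>0$. For large $t$ the function $M=\tilde DqB$ satisfies
\begin{equation}\label{M}
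\big\||M|-1\big\|_{L^2(|z|=1)}=O(\delta),\qquad M(0)=1+O(\delta),\qquad|M|\le1+O(\delta)\ \text{ on }S_- .
\end{equation}
The last bound also holds at $\la_*$ if a soliton is present.

\medskip
\emph{Step 3. The amplitude.}
For a competitor $F=\Phi K$ put $k=K(u)(\dd u/\dd z)^{1/2}$. The first term in \eqref{norm} equals $\frac1{2\pi}\int_{\partial\mathcal D}|k|^2|\dd z|$. Let $\cH_+$ denote harmonic extension to $\overline\C\setminus S_+$. By \eqref{phiG} and \eqref{V},
\begin{gather}
|F\E^{s\la}D|=\E^{t\varphi+Z}|k|,\label{amp}\\
Z=(m+d+1-n)G+(s-t)(\re\la-\cH[x])-\sum_{j\le J}\eps_jG(\cdot,\la_j)+\log|z|+\tfrac12(\cH_+-\cH)[\log w].\nonumber
\end{gather}

The last term of $Z$ is the harmonic extension of a function supported on $S_-$. At a fixed distance from $\si_-$, Harnack's inequality bounds the harmonic measure on $S_-$ by $C(1-\omega)$ times the arcsine distribution. So this term is bounded for regular sequences. For degenerate sequences it is $O((1-\omega)\log\frac1\ell)$ by \eqref{edge}. In that case $(1-\omega)\log\frac1\ell\le C(1+\log\frac1{|z|})$. To see this, compare $1-\omega$ with the Green function of $\overline\C\setminus S_+$, with pole at $\infty$ if $\ell_+\to0$ and at $E_0$ if $\ell_-\to0$. Consequently
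\begin{equation}\label{Zb}
|Z|\le C\big(1+\log\tfrac1{|z|}\big)
\end{equation}
on compact sets of the $\la$-plane which avoid $\si_-$ and the $\la_j$ with $\eps_j\ne0$. The upper bound for $Z$ persists near the $\la_j$ with $\eps_j=1$. Since $Z=0$ on $|z|=1$, it extends by reflection to a bounded harmonic function in a fixed annulus $\A$ around the circle. We take $\A$ symmetric under $z\mapsto1/z$, and at a positive distance from the images of $S_-$ and $\la_1,\dots,\la_J$. We extend $\varphi$ to $\A$ by odd reflection as well.

In the $z$-disk, $S_-$ is a slit. Let $z_0$ be a point on it. For some $\beta\in[0,1)$ the function $k(z)(z-z_0)^\beta$ is single valued, and Cauchy's formula gives
\[
|k(z)|\le\frac{C\,\|k\|_{L^2(\partial\mathcal D)}}{|z-z_0|\dist(z,\partial\mathcal D)} .
\]
Let $\hat K$ and $\hat k$ correspond to $\hat F$. By Lemma~\ref{model}$(i)$, the reflected function $\overline{\hat K(1-\bar u)}$ has the same boundary modulus as $\hat K$. It has at most simple poles, located at $u(\infty)$ and, with a soliton, at $u(\la_*)$. After multiplication by the corresponding Blaschke factors, the last estimate applies to it too. Thus $|\hat k|$ is bounded on two fixed circles, one on each side of $|z|=1$, and hence between them. This bound does not depend on $\delta$. We may assume that it holds in $\A$.

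If $\la$ stays at a fixed distance from $\si_-$, then the distance from $z$ to the slit is at least $c|z|$. Together with \eqref{Zb} this gives
\begin{equation}\label{far}
|\hat F\E^{s\la}D|\le C|z|^{-C}\E^{t\varphi}
\end{equation}
on compact sets which avoid $\si_-$ and the poles of $\Phi$. Exchanging the bands, we obtain a representation \eqref{amp} of $\hat F$ at $S_-$, with $Z$ and $\hat k$ again bounded in an annulus.

Finally, let $F_1$ be the competitor with $k_1=z\,(z-z(\la_*))(z-z_0)^{\beta_1}$, for the appropriate $\beta_1\in[0,1)$. The second factor is omitted if there is no soliton. Then $\|F_1\|\le C$, $\lc(F_1)=0$, the last term in \eqref{norm} vanishes, and \eqref{far} holds for $F_1$. Multiplying by a unimodular constant, we take $F_1$ real on $\R\setminus S$. The functions
\[
\cE=F_1\E^{s\la}D,\qquad\alpha=q\hat F/F_1
\]
are holomorphic in $\A$, where $\log|\cE|=t\varphi+O(1)$ and $|\alpha|\le C|1-z^2|^{15}$.

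\medskip
\emph{Step 4. Removal of the jump along $S_+$.}

\begin{Lemma}\label{dbar}
Let $\delta$ be small and put $f=\cE\alpha B$. There is a holomorphic function $\mathfrak r$ in the unit disk such that $\tilde f=f+\cE\mathfrak r$ extends holomorphically in $\la$ across $S_+$, and
\begin{enumerate}\itemsep=0pt
\item[$(i)$] $\tilde f=f(z)+f(\bar z)+o(1)$ uniformly on $S_+$,
\item[$(ii)$] $\mathfrak r\to0$ uniformly on $(-1,1)$ and outside $\A$,
\item[$(iii)$] $\tilde f\to0$ uniformly on $\cT$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{The lens.} Consider the set $0\le1-|z|\le2c|1-z^2|^2$, with $c$ so small that it lies in $\A$ and that $\mathfrak g$ and $\zeta+1$ have small arguments on it. Integrating \eqref{loc} radially, we find $t\varphi\ge c\kappa|1-z^2|^2(1-|z|)$ in the lens. The zeros $z_j$ of $B$ are real, so $|z-z_j|\ge c|1-z^2|$ there. Hence $B(1/z)=1/B(z)$ is bounded in the lens.

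Let $\chi$ be a smooth function of $(1-|z|)/|1-z^2|^2$ which equals $1$ on $[0,c]$ and vanishes outside the lens. The function $f(z)+\chi f(1/z)$ is holomorphic in $\zeta$ near every point of $(-1,1)$ and tends to zero at $\pm1$. On the support of $\bar\partial\chi$, taken with respect to $\zeta$, we have $t\varphi\ge c\kappa|1-z^2|^4$ and $|\bar\partial\chi|\le C|1-z^2|^{-3}$. Therefore
\begin{equation}\label{small}
|f(1/z)\,\bar\partial\chi|\le C|1-z^2|^{12}\E^{-c\kappa|1-z^2|^4}\le C\kappa^{-3}.
\end{equation}

\emph{The weight.} The Riesz measure of $\log|\cE|$ on $-1\le\zeta\le1$ has the density
\[
\frac{\kappa(\zeta-\zeta_2)\mathfrak g(\zeta)+O(1)}{\pi\sqrt{1-\zeta^2}},
\]
and its mass $N$ is an integer. Let $U$ be its logarithmic potential, so that $U=N\log|\zeta|+o(1)$ at infinity. Then $U=\log|\cE_0|$, where $\cE_0$ is holomorphic and zero-free off $[-1,1]$. The quotient $\cE/\cE_0$ is holomorphic across $[-1,1]$.

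We now lower $U$ at the points of $\cT$. In a fixed small disk around each edge $e=\pm1$ we write
\[
t\varphi=\varphi_e+A\re\sqrt y,\qquad0\le A\le C\kappa .
\]
Here $y$ is a real conformal coordinate, uniformly bi-Lipschitz, which vanishes at $e$ and is negative on the band. The function $\varphi_e$ is subharmonic, nonpositive on the real axis and nonnegative in the lens. For $e=1$ take $\varphi_e=0$, $A=\kappa$ and $y=(tg/\kappa)^2$. For $e=-1$ split $\zeta-\zeta_2=(\zeta+1)+(-1-\zeta_2)$ in \eqref{loc}. The first summand gives $\varphi_e$, and the second gives $A=\kappa(-1-\zeta_2)$ and $y=(\int_{-1}^\zeta\mathfrak g\,\dd\zeta/\sqrt{\zeta^2-1})^2$.

Let $y_j>0$ be the coordinates of the points of $\cT$ near $e$. For small $\delta$ they lie well inside the disk and $\sum\sqrt{y_j}\le\frac18$. If $A$ is below a large constant, put $\Delta_e=0$. Otherwise consider $\sum_{y_j>y_0}(y_j-y_0)^{-1/2}$. Its average over $y_0\in[1/A,2/A]$ is at most $\sum_{y_j>1/A}2\sqrt A\le2A\sum\sqrt{y_j}$. So we can fix $y_0$ in this interval for which the sum is at most $A/4$. With $p=\sqrt{y-y_0}$ and $p_j=\sqrt{y_j-y_0}$ put
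\[
\Theta=A\re p+\sum_{y_j>y_0}\log\Big|\frac{p-p_j}{p+p_j}\Big|,\qquad\Delta_e=\Theta-A\re\sqrt y\le0 .
\]

If $\re y\le y_0$, then $|p-p_j|^2\ge p_j^2/2$, so the $j$-th logarithm is at least $-4\re p/p_j$. Hence $\Theta\ge0$ for $\re y\le y_0$. Since $\Theta=0$ on $(-\infty,y_0]$, it is subharmonic. It also follows that $\Delta_e\ge-t\varphi$ in the lens.

Let $\chi_e$ be a fixed cutoff function of the disk, equal to $1$ near $e$. Where $\chi_e$ varies, $\Delta_e$ is the real part of a bounded holomorphic function of $\sqrt y$, because $Ay_0\le2$. There the Laplacian of $\chi_e\Delta_e$ consists of a bounded area density and a bounded linear density on the band. Let $U_1=\int_{-1/2}^{1/2}\log|\zeta-x|\,\dd x$ and put
\[
\Psi=U+\sum_{e=\pm1}\chi_e\Delta_e+C_1\Big(\log\frac1{|z|}+\frac12\log(1+|\zeta|^2)\Big)-(2C_1+2)U_1 .
\]
For a large constant $C_1$, the third term absorbs these densities and the $O(1)$ term in the Riesz measure. For large $\kappa$, the mass of $U$ on $[-\frac12,\frac12]$ absorbs the last term. So $\Psi$ is subharmonic in $\C$. Moreover, $\Psi\le U+C$ everywhere, $\Psi\ge U-t\varphi-C$ in the lens, and $\Psi=(N-2)\log|\zeta|+O(1)$ at infinity.

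\emph{The correction.} Let $\mathfrak v=(\cE_0/\cE)f(1/z)\,\bar\partial\chi$. By \eqref{small}, $|\mathfrak v|\le C\kappa^{-3}\E^{U-t\varphi}$. H\"ormander's theorem \cite[Theorem~4.4.2]{Ho}, valid for any subharmonic $\Psi$, gives a solution of $\bar\partial\mathfrak u=\mathfrak v$ with
\[
\int_\C|\mathfrak u|^2\E^{-2\Psi}(1+|\zeta|^2)^{-2}\le\int_\C|\mathfrak v|^2\E^{-2\Psi}\le C\kappa^{-6}.
\]
In particular $\mathfrak u/\cE_0$ is holomorphic at infinity. Put
\[
\mathfrak r=\chi f(1/z)/\cE-\mathfrak u/\cE_0 .
\]
This function is holomorphic in the disk. The function $\tilde f=f(z)+\chi f(1/z)-(\cE/\cE_0)\mathfrak u$ is holomorphic across $[-1,1]$, since the endpoints are removable singularities.

If $O$ is a disk of radius $\kappa^{-2}$ with center $\zeta$, then
\[
|\mathfrak u(\zeta)|\le C\big(\kappa^2\|\mathfrak u\|_{L^2(O)}+\kappa^{-2}\sup_O|\mathfrak v|\big).
\]
Both $U$ and $t\varphi$ vary by $O(1)$ on $O$ near the band, and $U$ does so everywhere. Hence $|\mathfrak u/\cE_0|\le C/\kappa$ on bounded sets, and then everywhere by the maximum principle. This proves $(i)$ and $(ii)$. It also proves $(iii)$ when $\Delta_e=0$, since then $t\varphi\le C$ at the points $y_j$.

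In the remaining case, $\mathfrak u$ vanishes at every $y_j>y_0$, because $\E^{-2\Psi}$ is not integrable there. If $y_j\le y_0$, then $\varphi_e+\Theta\le C$ on $O$, that is, $\Psi\le U-t\varphi+C$. Thus $|\mathfrak u/\cE_0|\le C\kappa^{-1}\E^{-t\varphi}$ at this point. Since $f=0$ and $|\cE|\le C\E^{t\varphi}$ on $\cT$, property $(iii)$ follows.
\end{proof}

\emph{Step 5. The trial function.} Put
\[
F=M\hat F+\tilde D\,\mathfrak r\,F_1,\qquad\text{so that}\qquad F\E^{s\la}=\tilde f/D(0).
\]
This function is holomorphic off $S_-$, apart from finitely many simple poles at eigenvalues in $\Sigma_-$, and $\lc(F)=M(0)\hat h^{-1/2}$. In the Joukovski variable of $S_-$, the differential $F\,\dd\la$ is of class $H^1$ near the circle. This follows from \eqref{amp} at $S_-$ and the integrability of $1/w$. So $F$ has the form required in Lemma~\ref{var}, with $f_-=\I w\,(F(x+\I0)-F(x-\I0))$ on $S_-$. We estimate the contributions to \eqref{ineq} at $(m,s)$.

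\emph{The band $S_+$.} The measures $D(0)^{-2}\rho_+$ have bounded mass on $S_+$, and $f$ vanishes at the endpoints. By Lemma~\ref{dbar}$(i)$, the contribution is
\begin{equation}\label{cross}
\frac1{2\pi}\int_{|z|=1}|\hat k|^2|M|^2|\dd z|+\frac1{2\pi}\int_{|z|=1}f^2|\tilde D|^2|\dd z|+o(1).
\end{equation}
The function $f^2$ is bounded. On closed arcs not containing $\pm1$ it is $\E^{2tg}$ times a function with bounded derivative. Since $|\tilde D|^2$ converges in $L^1$, the second integral tends to zero by \eqref{loc} and the Riemann--Lebesgue lemma. By \eqref{M}, the first integral is the part of $\|\hat F\|^2$ coming from $S_+$, up to $O(\delta)$.

\emph{The band $S_-$ and the soliton.} On $S_-$ the function $M$ has no jump and $\tilde D\mathfrak r\to0$. Since $\|F_1\|\le C$, the contribution is at most
\[
\frac{1+O(\delta)}{2\pi}\int_{S_-}|\hat F(x+\I0)-\hat F(x-\I0)|^2w\,\E^{2sx}\,\dd x+o(1).
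\]
Let $D_-$ be the analogue of $D$ for $S_-$. The cross term is the integral of $(\hat F\E^{s\la}D_-)^2\,\overline{D_-}/D_-$ over the circle. The quotient $\overline{D_-}/D_-$ converges in $L^1$ by Step~2, so this term tends to zero as before. The soliton contributes at most $1+O(\delta)$ times the last term of $\|\hat F\|^2$.

\emph{The other eigenvalues with $\eps_j\ne0$, and $\cT$.} If $\eps_j=1$, then $F(\la_j)=0$. The set $\cT$ is empty for degenerate sequences and contributes $o(1)$ otherwise, by Lemma~\ref{dbar}$(iii)$. If $\eps_j=-1$ and $\la_j\neq\la_*$, apply \eqref{far} on a small circle around $\la_j$. There $|z|$ and $D(0)$ are at least $t^{-C}$. By \eqref{light}, the residue of $F\E^{s\la}$ is $O(t^C\E^{-ct})$.

\emph{The rest of the spectrum.} The rest of $\Sigma_-$ contributes nothing. The rest of $\Sigma_+$ lies in $[\la_c,\mu_0]$, where $\varphi\le0$ and
\[
|F|^2\E^{2sx}\le CD(0)^{-2}|z|^{-C}\E^{2t\varphi}\big(|q(z)|+o(1)\big)^2 .
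\]
For regular sequences the right hand side is bounded. It tends to zero at every fixed point $x$ of this set, since either $\lim\varphi(x)<0$, or $x=\lim E_2$ and $q(z)\to0$. So dominated convergence applies.

If $\ell_-\to0$, the set is empty. If $\ell_+\to0$, then on this set $t\varphi\le-c\kappa\min(|\zeta+1|^{3/2},|\zeta+1|)$, by the formula for $g'$ with $\mu_2=E_2$. By \eqref{edge}, the part with $|\zeta|\le X$ has $\rho_+$-measure at most $CX^2D(0)^2$. Since $|z|^{-1}\le2|\zeta|$ and $q(-1)=0$, the contribution again tends to zero.

Adding up, we get $h(m,s)M(0)^2/\hat h(m,s)\le1+O(\delta)+o(1)$. As $\delta$ is arbitrary, Theorem~\ref{upper} follows in cases $(a)$ and $(b)$.

\medskip
\emph{Step 6. Exponential decay.} In case $(c)$ we have $S=\fS$, the discrete spectrum is finite, and $\zeta_2\le-1-c$. The estimates of Step~3 and \eqref{light} hold uniformly, and no truncation is needed. Up to a constant, $D$ is $1-z^2$ divided by the outer part of $W_+$. So for thin $\A$ the function $1/D$ is holomorphic in $\A$ except for at most simple poles at $\pm1$, and $D(1/z)/D(z)$ is holomorphic in $\A$.

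We take $q=1/\tilde D$ and $B=1$, that is, $M=1$. The sum $f(z)+f(1/z)$ has no poles at $\pm1$, because it is invariant under $z\mapsto1/z$. In the proof of Lemma~\ref{dbar} we use $\Delta_e=0$ and a fixed radial cutoff $\chi$ in $\A$. Then $\varphi\ge c$ on the support of $\bar\partial\chi$, and we obtain $\mathfrak u/\cE_0=O(\E^{-ct})$.

The second integrand in \eqref{cross} is now $(\hat F\E^{s\la}D)^2D(1/z)/D(z)$. It is holomorphic and $O(\E^{2t\varphi})$ in $\A$. Moving the contour to a circle on which $\varphi\le-c$ shows that the integral is $O(\E^{-ct})$. The same applies on $S_-$. The eigenvalues other than $\la_*$ contribute $O(\E^{-ct})$ by \eqref{light} and \eqref{far}. This completes the proof of Theorem~\ref{upper}.\qed

\section{Conclusive analysis and the role of summability}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{upper} to the solution and to its reflection. By \eqref{dual} and Lemma~\ref{model}$(ii)$,
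\[
\epsilon:=\sup_{|m-n|\le1,\ |s-t|\le1}\big|\log h(m,s)-\log\hat h(m,s)\big|
\]
tends to zero uniformly, and it is $O(\E^{-ct})$ in case $(c)$. By \eqref{ab} and \eqref{abhat}, $a-\hat a=O(\epsilon)$. The second $s$-derivative of $\log h-\log\hat h$ is bounded, by \eqref{tl} and Lemma~\ref{model}$(iii)$. Taylor's formula with step $\sqrt\epsilon$ then gives $b-\hat b=O(\sqrt\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
The two band solutions with spectrum $\fS$ are parametrized by a phase $\Delta\in\R/\Z$ \cite{Te}:
\[
\tilde a(n,t)=\mathcal A(n\omega(\infty)+t\Omega+\Delta),\qquad
\mathcal A(Y)^2=(\Cp\fS)^2\,\frac{\theta(Y+\omega(\infty))\,\theta(Y-\omega(\infty))}{\theta(Y)^2},
\]
where $\Omega=\partial_sY>0$. The poles of $\mathcal A^2$ show that its only real periods are the integers. Hence there is $c_1>0$ such that $\sup_Y|\mathcal A(Y+\Delta)-\mathcal A(Y)|\ge3c_1$ whenever $\dist(\Delta,\Z)\ge\frac15$.

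Consider data with finitely supported $\eta$ such that $a(\pm n,0)=a_\pm$ and $b(n,0)\ge b_+$ for $n\ge1$, and $b(n,0)=b_-$ for $n\le0$. Fix $a(0,0)$ with $2a(0,0)^2\le a_-\dist(\si_-,\si_+)$. Let $H_{>k}$ be the restriction of $H$ to $(k,\infty)$. Then
\[
W=\psi_+(\la,0)\Big(a_-z_-^{-1}+a(0,0)^2\langle\delta_1,(H_{>0}-\la)^{-1}\delta_1\rangle\Big).
\]
Since $H_{>0}\ge\inf\si_+$, the function $W$ has no zeros to the left of $\si_+$. Indeed, in the gap both terms in the bracket are positive, and for $\la\le\sup\si_-$ the first one dominates. Thus all eigenvalues lie to the right of $\si_+$ and have $\eps_j=1$.

The Poisson--Jensen formula gives $\log|W_+|=\cH[\log|W_+|]+(d+1)G-\sum_jG(\cdot,\la_j)$. So $V$ equals $\log|W_+|-\cH[1_{\si_-}\log|W|]$ plus a function which does not depend on the data. The flux of $\log|W_+|$ is a multiple of $2\pi$. By Theorem~\ref{main}$(a)$, the asymptotic phase in the middle region is therefore
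\[
\Delta=\mathrm{const}-\frac2\pi\int_{\si_-}\log|W|\,|u'|\,\dd x .
\]

Fix $\gamma>0$. Add to $b(\cdot,0)$ a finitely supported sequence $X$ with $0\le X(n)\le\beta_n$ and $\sum X(n)=\gamma$. Since $\sum\beta_n=\infty$, we can let the support of $X$ move to $+\infty$ while $\sup X\to0$. For $k=0,1$, the value $\psi_+(x,k)$ is multiplied by the perturbation determinant $\det(1+X(H_{>k}-x)^{-1})$. This tends to $\E^{\gamma/r_+(x)}$ uniformly on $\si_-$, because $\sum X(n)^2\to0$ and the diagonal of the resolvent tends to $1/r_+$. Hence $\Delta$ changes by $-\frac{2\gamma}\pi\int_{\si_-}|u'|r_+^{-1}\dd x+o(1)$. We choose $\gamma$ so that this is $-\frac12+o(1)$.

Now proceed inductively, for $k\ge1$. Given the $k$-th data with phase $\Delta_k$, choose $t_k>t_{k-1}+1$ such that $a(n,t)$ is within $c_1$ of the corresponding two band solution in the middle region for $t\ge t_k$. Then add a sequence $X$, supported to the right of the previous ones and with $\sup X\le1/k$, such that $\dist(\Delta_{k+1}-\Delta_k,\Z)>\frac25$ and the solution changes by less than $2^{-k}c_1$ for $t\le t_k+1/\Omega$.

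The limiting data satisfy the assumptions of the theorem, and the formula for $W$ again excludes eigenvalues in the gap. Suppose the limiting solution were asymptotic in some sector to the two band solution with phase $\Delta$. Fix $n$ in that sector and let $t$ run through $[t_k,t_k+1/\Omega]$. This gives $\dist(\Delta-\Delta_k,\Z)<\frac15$ for all large $k$, a contradiction.
\end{proof}

\section{Initial data of finite energy}

In this section we use only \eqref{ini} and Lemmas~\ref{spec} and~\ref{var}$(i)$. We first show that the part of the spectrum to the right of $\mu_0$ is transported to the left of the ray.

\begin{Lemma}\label{transport}
Let $t\to\infty$ and $n/t\to\xi\in(\xi_l',\xi_r')$. If $v$ belongs to the spectral subspace of $H$ for $(\mu_0(\xi),\infty)$, then $\|1_{(n,\infty)}\,\cU(t)v\|\to0$.
\end{Lemma}

\begin{proof}
Choose $\la_c>\mu_0$ such that $(\mu_0,\la_c]$ is free of spectrum. By density we may assume that the transform of $v$ is $(p,0)$, where $p$ is a polynomial. By \eqref{sign} and \eqref{loc}, there is a contour $\mathcal C$ around $I_+$, with $I_-$ outside, on which $\varphi\ge3\beta$ for some $\beta>0$.

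Up to a constant, $\varphi-\re\la$ is the logarithmic potential of a signed measure $\nu$ on $\fS$ of mass $\xi$. It is positive on $\si_+$. Let $\nu_-$ be the arcsine distribution of $\si_-$. Choose $K_0>0$ with $\nu+K_0\nu_-\ge0$, and put $l=\lceil K_0t\rceil$. We have $P(\la,k-1)/P(\la,k)\to z_-$ as $k\to-\infty$, and therefore $t^{-1}\log|P(\la,-l)|\to K_0\log|z_-|$ uniformly on and inside $\mathcal C$.

Only finitely many eigenvalues in $\Sigma_+$ satisfy $\varphi>\beta$, and only finitely many in $\Sigma_-$ satisfy $\varphi-K_0\log|z_-|>\beta$. Let $\Pi$ be a monic polynomial of degree $n+l$ which vanishes at these eigenvalues. We place its other zeros on $\fS$ in such a way that their counting measure, divided by $t$, tends to $\nu+K_0\nu_-$. Then for some constant $C_0$
\[
t^{-1}\log|\Pi(\la)\E^{t\la}|\le\varphi-K_0\log|z_-|+C_0+o(1)
\]
uniformly on compact sets, with equality on $\mathcal C$. For $\la$ outside $\mathcal C$ put
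\[
F(\la)=\frac{\Pi(\la)}{2\pi\I}\oint_{\mathcal C}\frac{p(y)\,\E^{-ty}}{P(y,-l)\,\Pi(y)}\,\frac{\dd y}{\la-y}.
\]
This is a polynomial of degree less than $n+l$. Inside $\mathcal C$ the same expression equals $F-p\,\E^{-t\la}/P(\la,-l)$. Hence, for large $t$, we have $|F\E^{tx}|\le\E^{-\beta t}$ on $\Sigma_-$ and $|FP(x,-l)\E^{tx}-p|\le\E^{-\beta t}$ on $\Sigma_+$. This means that $\E^{tH}F(H)\delta_{-l}\to v$. The vector $F(H)\delta_{-l}$ is supported in $(-\infty,n]$, so Lemma~\ref{var}$(i)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{energy}]
A Hilbert--Schmidt perturbation of a constant half-line Jacobi matrix has positive spectral density almost everywhere on the band \cite{KS}. Finite rank perturbations preserve the absolutely continuous part. So the first assumption of the theorem implies the second.

Let $H_k$ be $H(t_k)$ shifted by $n_k$, with coefficients $a_k,b_k$. Let $H_k^-$ and $H_k^+$ be its restrictions to $(-\infty,0]$ and $[1,\infty)$. The Herglotz functions
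\[
N_k(\la)=-1/\langle\delta_0,(H_k^--\la)^{-1}\delta_0\rangle,\qquad M_k(\la)=a_k(0)^2\langle\delta_1,(H_k^+-\la)^{-1}\delta_1\rangle
\]
converge locally uniformly to the corresponding functions $N$, $M$ of $H_\infty$. We must prove the reflectionless property $M=-\overline N$ almost everywhere on $\fS$.

Let $A\subset\si_+$ be a Borel set. By assumption there is a vector $v$ whose spectral measure for $H$ is $1_A\,\dd x$. Let $f_k$ be the restriction of $(\cU(t_k)v)(n_k+\cdot)$ to $(-\infty,0]$. By Lemma~\ref{transport}, the spectral measure of $f_k$ for $H_k$ tends to $1_A\,\dd x$ in total variation.

The compression of $(H_k-\la)^{-1}$ to $(-\infty,0]$ is $(H_k^--\la-M_k\,\delta_0\delta_0^*)^{-1}$, and $H_k^-$ has only discrete spectrum near $\si_+$. By the rank one formula, the spectral density of $f_k$ on $\si_+$ is
\[
X_k\frac{\im M_k}{|N_k+M_k|^2},\qquad X_k=\frac1\pi\big|N_k\langle\delta_0,(H_k^--x)^{-1}f_k\rangle\big|^2 .
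\]
If we replace $M_k$ by a constant $p$ with $\im p>0$, the quadratic form of this resolvent at $f_k$ is still a Herglotz function of total mass $\|f_k\|^2\le|A|$. Hence $\int_{\si_+}X_k\im p\,|N_k+p|^{-2}\dd x\le|A|$.

Choose $A_k\subset A$ with $|A\setminus A_k|\to0$ on which the spectral density of $f_k$ tends to $1$ uniformly. Using $\log y\le y-1$ we obtain
\begin{equation}\label{ent}
\limsup_{k\to\infty}\int_{A_k}\log\Big(\frac{\im p}{\im M_k}\,\frac{|N_k+M_k|^2}{|N_k+p|^2}\Big)\dd x\le0 .
\end{equation}

The logarithms of $N_k+M_k$, $N_k+p$ and $M_k+\I$ have bounded imaginary parts and converge locally uniformly in the upper half plane. So their boundary values converge weakly in $L^2(\si_+)$. The bounded functions $s_k=(M_k-\I)/(M_k+\I)$ converge weakly as well. Moreover, $4\im M_k=(1-|s_k|^2)|M_k+\I|^2$, and $-\log(1-|s|^2)$ is convex and nonnegative. By weak lower semicontinuity, \eqref{ent} holds with $A$, $M$, $N$ in place of $A_k$, $M_k$, $N_k$.

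Since $A$ is arbitrary and $p$ may run through a countable dense set, almost everywhere on $\si_+$ we have $\im M>0$ and
\[
\frac{\im p}{|N+p|^2}\le\frac{\im M}{|N+M|^2}\qquad\text{for all $p$ with }\im p>0 .
\]
The left hand side is unbounded if $N$ is real. Otherwise its only maximum is at $p=-\overline N$. Hence $M=-\overline N$. In particular $M$ and $N$ are not rational, so all off-diagonal coefficients of $H_\infty$ are positive. The reflectionless property does not depend on the site at which the lattice is split. Applying the result to the reflected solution therefore gives it on $\si_-$.

By strong convergence, the spectrum of $H_\infty$ is contained in that of $H$. Let $v$ be an eigenvector of $H$ with eigenvalue $\la_j\neq\mu_0(\xi)$. Lemma~\ref{transport}, or its reflection, shows that $(\cU(t_k)v)(n_k+m)\to0$ for every $m$. So the spectral measure of each $\delta_m$ for $H_\infty$ vanishes near $\la_j$, and $\la_j$ is not in the spectrum of $H_\infty$. Finally, the reflectionless operators with spectrum $\fS$ are exactly the points of the isospectral torus \cite{Te}.
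\end{proof}

\end{document}
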